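\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Which Arborescences Span Every Tournament?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented tree with $n$ nodes is \emph{unavoidable} if every tournament on $n$ players contains it. Mycroft and Naia proved that almost all oriented trees are unavoidable, but their method does not apply to arborescences, in which all edges point away from a root. They asked for conditions that make an arborescence unavoidable, and conjectured that the balanced binary arborescence of depth $d$ is unavoidable for all large $d$. We prove this conjecture. More generally, we show that every large arborescence whose out-degrees and number of levels are at most $n^{0.001}$ is unavoidable. Earlier results for this class needed a tournament on $(1+o(1))n$ players. We also show that almost all labelled arborescences are unavoidable.
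\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{tournament} records, for each pair among $n$ players, which of the two beats the other. If the players hold an elimination contest and we join each eliminated player to the one who knocked it out, we obtain a spanning \emph{arborescence} of the tournament: a rooted tree with all edges directed away from the root. A balanced single-elimination (SE) contest always produces the binomial arborescence, so this tree spans every tournament on $2^k$ players. By a theorem of R\'edei \cite{Red34}, every tournament also has a spanning directed path. An oriented tree with $n$ nodes that is contained in every tournament on $n$ players is called \emph{unavoidable}. Not every tree is: the out-star requires a player who beats everyone.

Much is known when the tournament has players to spare. Havet and Thomass\'e \cite{HT00} showed that $2n-2$ players suffice for any arborescence with $n\ge2$ nodes, and Dross and Havet \cite{DH21} showed that $n+k-1$ suffice if it has $k$ leaves. K\"uhn, Mycroft and Osthus \cite{KMO11} proved that $(1+o(1))n$ players suffice for oriented trees of bounded degree. This was extended to polylogarithmic degree in \cite{MN18} and to degree $o(n)$ in \cite{BM22}.

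Results with no spare players are scarcer. One line of work treats \emph{claws}, the arborescences that branch only at the root \cite{SS84,LWW98,AL26}. It is also known that large tournaments have some spanning $k$-ary arborescence, whose shape is not prescribed \cite{LWC99}. A recent theorem of Ara\'ujo, Santos and Stein \cite{ASS26} yields all spanning trees of bounded degree, provided that every player has at least $(3/8+\gamma)n$ wins and as many losses.

The closest work to ours is that of Mycroft and Naia \cite{MN18}. They proved that large ``nice'' trees of polylogarithmic degree are unavoidable, and deduced the conjecture of Bender and Wormald \cite{BW88} that almost all labelled oriented trees are unavoidable. A nice tree has linearly many leaves of each of the two orientations, so large arborescences are never nice. Mycroft and Naia therefore asked which conditions suffice for an arborescence to be unavoidable \cite[Problem 7.2]{MN18}. As a test case they considered $B_d$, the arborescence with $2^{d+1}-1$ nodes in which each non-leaf has two children and each leaf has depth $d$. They conjectured that $B_d$ is unavoidable for all sufficiently large $d$. To our knowledge, the best previous bound for $B_d$ is the general one of $(1+o(1))n$ players.

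\paragraph{Results}
In Theorem~\ref{thm:main} we give three conditions that together make a large arborescence unavoidable.

Our approach shares its use of two-step paths with the work of Kim, Suksompong and Vassilevska Williams \cite{KSV15} on fixing SE tournaments. They consider a \emph{king}, a player who reaches all others in at most two steps, and split the players who beat the king into three classes. The first class is small and is matched off first. The second consists of players who lose to many of the king's victims (the ``superking'' condition). The third consists of players who are no stronger than the king, for whom counting supplies the two-step paths. Their insight is that these different guarantees can be maintained together while the players are eliminated.

Their theorem concerns the binomial arborescence with a prescribed root, and we do not use it directly. Our proof, for trees of other shapes, also has a three-way division. A small set of top players is covered with the help of a matching. The bulk of the players are reached by two-step paths from players ranked above them. The last few players are absorbed because we have arranged that each of them loses to many parents of leaves.

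In Section~\ref{sec:shallow} we deduce that every large arborescence whose out-degrees and number of levels are at most $n^{0.001}$ is unavoidable. This proves the conjecture of Mycroft and Naia. It also gives a single depth beyond which the balanced $k$-ary arborescence is unavoidable for every $k$.

In Section~\ref{sec:random} we show that a uniformly random labelled arborescence is unavoidable with high probability. This is the rooted analogue of the Bender--Wormald conjecture. It does not follow from the unrooted statement, since only $n$ of the $2^{n-1}$ orientations of a tree are arborescences.

\paragraph{Preliminaries and Notation}
Tournaments have \emph{players} and trees have \emph{nodes}. When we embed a tree, a player on which a node has been placed is its \emph{host} and is \emph{used}. A \emph{top subtree} of an arborescence is a subtree containing the root. The \emph{branch} at a node consists of the node and its descendants. The number of \emph{levels} of an arborescence is the number of nodes on a longest directed path.

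A \emph{twig} is a node whose branch has exactly three levels. No twig is a proper ancestor of another. Let $\tw(a)$ count the twigs in the branch at $a$. If $\tw(a)\ge2$, then $a$ is not a twig, so $\tw(a)$ is the sum of $\tw$ over the children of $a$. We fix a child maximizing $\tw$ and call it the \emph{heavy child} of $a$. Table~\ref{tab:notation} collects our notation.

\begin{table}[t]
\centering
\begin{tabular}{|c|l|}
\hline
\multicolumn{2}{|c|}{\bf Notation}\\
\hline
$T(a)$ & the branch of $T$ at the node $a$\\
$\tw(a)$ & the number of twigs in $T(a)$\\
$v_1,\dots,v_n$ & a median order of the tournament\\
$[i,j]$, $(i,j]$, $(i,j)$ & the players whose indices lie in the interval\\
\hline
\end{tabular}
\caption{Notation for trees and tournaments.}\label{tab:notation}
\end{table}

A \emph{median order} of a tournament is an ordering $v_1,\dots,v_n$ that maximizes the number of \emph{forward} edges, those from an earlier to a later player. We use three known facts.
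\begin{enumerate}
\item[(F1)] In a median order, for $i<j$, the player $v_i$ beats at least half of $(i,j]$, and $v_j$ loses to at least half of $[i,j-1]$. Otherwise, moving that player to the other end of $[i,j]$ would improve the order.
\item[(F2)] In any tournament, at most $2d+1$ players have out-degree at most $d$, as one sees by counting the edges among them. The same holds for in-degree.
\item[(F3)] Every tournament on $2s-2$ players contains every arborescence with $s\ge2$ nodes \cite{HT00}. Hence any collection of arborescences with $s$ nodes in total can be embedded disjointly, one after another, in any set of at least $2s$ players.
\end{enumerate}

\section{Structural Results}
\label{sec:structure}

The embedding in \cite{MN18} deals with an atypical player by offering it two leaves of opposite orientations at the same node, one of which must fit. An arborescence allows no such choice, since every player but one must lose to the host of a parent. Players with few losses are therefore a real obstacle. The following conditions let us overcome it. We have not optimized the exponents.

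\begin{theorem}
\label{thm:main}
There is an $n_0$ with the following property. Let $T$ be an arborescence with $n\ge n_0$ nodes and $h$ levels such that
\begin{enumerate}
\item every node has at most $n^{0.001}$ children;
\item $h\le n^{0.55}$;
\item at least $h\ln^2 n$ nodes $a$ satisfy $\tw(a)\ge n^{0.99}$.
\end{enumerate}
Then $T$ is unavoidable.
\end{theorem}

The role of the third condition is to provide many disjoint branches that are rich in twigs. Before the proof we need five lemmas. The first records the effect of moving a whole set of players in a median order.

\begin{lemma}
\label{lem:jump}
Let $v_1,\dots,v_n$ be a median order, let $i<p_1<\dots<p_g$, and let $Y=\{v_{p_1},\dots,v_{p_g}\}$. Suppose that each $v_{p_a}$ beats at least $(p_a-i)/2-d_a$ players of $(i,p_a)\setminus Y$. Then $\sum_a d_a\ge g(g+1)/4$.
\end{lemma}

\begin{proof}
Move the members of $Y$ to the positions just after $v_i$, keeping their relative order. The player $v_{p_a}$ overtakes exactly the $p_a-i-a$ players of $(i,p_a)\setminus Y$. The number of forward edges therefore grows by at least
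\[
\sum_{a=1}^g\Bigl(2\Bigl(\frac{p_a-i}{2}-d_a\Bigr)-(p_a-i-a)\Bigr)=\frac{g(g+1)}2-2\sum_{a=1}^g d_a .
\]
This quantity cannot be positive.
\end{proof}

Next we show that each player is a king over the later players in a robust sense.

\begin{lemma}
\label{lem:king}
Let $x$ be a player in a median order of a tournament on $n$ players. Let $Y$ be a set of at least four players after $x$, and let $F$ be any set of at most $|Y|/20$ players. Then $x$ beats a later player $w\notin F$ who beats at least $|Y|^2/(20n)$ members of $Y$.
\end{lemma}

\begin{proof}
Let $x=v_i$, and let $A$ be the set of later players that $x$ beats. Put $Y_1=Y\cap A$ and $Y_2=Y\setminus A$. If $v_p\in Y_2$, then by (F1) at least $(p-i)/2$ members of $A$ lie in $(i,p)\setminus Y_2$. So Lemma~\ref{lem:jump} applies to $Y_2$, with $d_a$ the number of members of $A$ who beat its $a$th player. It gives at least $|Y_2|^2/4$ edges from $A$ to $Y_2$. There are also at least $\binom{|Y_1|}2\ge(|Y_1|^2-1)/4$ edges from $A$ to $Y_1$. The number of edges from $A\setminus F$ to $Y$ is thus at least
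\[
\frac{|Y|^2}{8}-\frac14-\frac{|Y|^2}{20}\ge\frac{|Y|^2}{20},
\]
and the claim follows by averaging.
\end{proof}

The third lemma covers an arbitrary tournament exactly, provided that we may choose which part of a tree to use. The greedy procedure and the count of disjoint branches follow Dross and Havet \cite{DH21}, who bound the number of skipped players. We add a matching argument that covers the skipped players as well.

\begin{lemma}
\label{lem:cover}
Let $S$ be an arborescence with at least $N\ge1$ nodes, and form $S^+$ by attaching a directed path of four new nodes below each leaf. Then every tournament on $N$ players is spanned by a copy of a top subtree of $S^+$.
\end{lemma}

\begin{proof}
Take a median order $v_1,\dots,v_N$ and place the root of $S$ on $v_1$. Call a player \emph{active} while it hosts a node that has an unplaced child in $S$. At time $j=2,\dots,N$ we treat $v_j$. If no active player beats $v_j$, we \emph{skip} it. Otherwise we take the earliest active player who beats $v_j$ and place an unplaced child of its node on $v_j$. Since $|S|\ge N$, there is an active player at each of these times.

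Let $L$ be the set of hosts of leaves of $S$. Consider a nonempty set $Y$ of skipped players, and let $M$ be the set of members of $L$ who beat someone in $Y$. We claim that $|M|\ge|Y|/4$.

Let $v_j$ be the last member of $Y$, and let $v_i$ be active at time $j$. Then $v_i$ is active at all times $i+1,\dots,j$. Put $Y'=Y\cap(i,j]$ and $\mu=|M\cap(i,j]|$, and fix $v_p\in Y'$. By (F1), $v_i$ beats at least $(p-i)/2$ players of $(i,p]$. None of them is skipped, and each hosts a node whose parent is hosted in $[1,i]$. All proper ancestors of these nodes are then hosted in $[1,i]$, so the nodes have pairwise disjoint branches.

In each of these branches, choose a deepest node placed before time $p$. Its host lies in $(i,p)\setminus Y'$, and it either belongs to $L$ or is active at time $p$. As $v_p$ is skipped, $v_p$ beats this host unless the host is in $M$. Hence $v_p$ beats at least $(p-i)/2-\mu$ players of $(i,p)\setminus Y'$. Lemma~\ref{lem:jump} now gives $\mu\ge|Y'|/4$. The rest of $Y$ lies before $v_i$, so repeating the argument covers $Y$ by disjoint intervals. Summing over them proves the claim.

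By Hall's theorem, we can assign each skipped player to a member of $L$ who beats it, with at most four assigned to any one member. The players assigned to one member can be arranged in a directed path \cite{Red34}. We place on them the first nodes of the path attached below the corresponding leaf.
\end{proof}

The fourth lemma will let us pass a vacancy from one leaf to another.

\begin{lemma}
\label{lem:link}
Let $A$ and $A'$ be disjoint sets of $s\ge10$ players each. At least $s/2$ players of $A\cup A'$ beat at least $s/10$ members of each of $A$ and $A'$.
\end{lemma}

\begin{proof}
Let $P$ be the set of members of $A$ who beat fewer than $s/10$ members of $A'$, and define $P'\subseteq A'$ symmetrically. We may assume $|P|\le|P'|$. Counting the edges between these sets gives $|P||P'|\le(|P|+|P'|)s/10$, so $|P|\le s/5$. By (F2), at most $s/5+1$ members of $A$ beat fewer than $s/10$ members of $A$. This leaves at least $3s/5-1\ge s/2$ suitable members of $A$.
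\end{proof}

For the rest of this section, $n$ is sufficiently large and $v_1,\dots,v_n$ is a median order of a tournament with player set $V$. Put
\[
\ell=\lfloor n^{0.98}/4\rfloor,\qquad E=[1,2\ell],\qquad X=[1,4\ell],\qquad Z=V\setminus X .
\]
Call a player \emph{strong} if it beats at least $n^{0.96}$ members of $E$. Our last lemma is the familiar greedy construction of a small dominating set, preceded by a step of dependent random choice (see \cite{FS11}).

\begin{lemma}
\label{lem:dominate}
Let $\ln^2n\le H\le n^{0.6}$. There are distinct strong players $x_1,\dots,x_m$, with $m=O(\ln n)$, such that the set $U$ of players who beat all of them satisfies $H/5\le|U|\le H$ and contains only strong players.
\end{lemma}

\begin{proof}
Draw $60$ players from $[1,\ell]$ uniformly and independently. Each is strong by (F1). Let $U$ be the set of players who beat all of them, and let $b$ be the number of members of $U$ who are not strong. The average out-degree within $[1,\ell]$ is at least $\ell/3$, so $\mathbb E|U|\ge3^{-60}\ell$ by convexity. Also,
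\[
\mathbb E\,b\le n\,(n^{0.96}/\ell)^{60}=O(n^{-0.2}).
\]
Some outcome therefore has $|U|-nb>n^{0.6}$, which forces $b=0$ and $|U|>H$. Start the list $x_1,x_2,\dots$ with the distinct players drawn.

While $|U|>H$, use (F2) to choose $x\in U$ whose in-degree and out-degree within $U$ both exceed $|U|/5$. Add $x$ to the list, and keep in $U$ only the players who beat $x$. Each step multiplies $|U|$ by a factor between $1/5$ and $4/5$. The process thus stops after $O(\ln n)$ steps with $|U|\ge H/5$.
\end{proof}

Here is an outline of the embedding. We cover $U$ by the top of $T$ and hang the players $x_i$ below it. Every other player loses to some $x_i$, so branches kept in store below the $x_i$ can later cover whatever is left of $X$. We cut most of the remaining tree into small pieces whose parents sit at the end of $X$. Lemma~\ref{lem:king} lets us direct these pieces into any large subset of $Z$, until only about $n^{0.91}$ players remain. Those players are taken by absorbers built in advance, following the general absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS06}.

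\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Delta=n^{0.001}$. We embed $T$ in seven steps, and the placed nodes always form a top subtree.

\step{Step 1: the top of the tree.}
Apply Lemma~\ref{lem:dominate} with $H=h\ln^2n\le n^{0.56}$. The nodes with $\tw\ge n^{0.99}$ form a top subtree $S$, and $|S|\ge H\ge|U|$ by condition 3. From each leaf of $S$, pass to the heavy child four times. This exhibits $S^+$ as a top subtree of $T$ in which all nodes have $\tw\ge n^{0.986}$. By Lemma~\ref{lem:cover}, we can embed a top subtree $T_0$ of $S^+$ onto $U$.

The tree $T_0$ has at least $|U|/h\ge(\ln^2n)/5$ leaves, and their branches in $T$ are disjoint. Let $a_0,\dots,a_m$ be the $m+1$ of these leaves with the smallest branches. Together their branches have at most $5(m+1)n/\ln^2n=o(n)$ nodes. Let $c_0$ be the heavy child of $a_0$. For $1\le i\le m$, place the heavy child $b_i$ of $a_i$ on $x_i$, which is allowed since all of $U$ beats $x_i$, and let $c_i$ be the heavy child of $b_i$. Then
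\[
\tw(c_i)\ge n^{0.984}\quad(0\le i\le m),\qquad \sum_{i=0}^m|T(c_i)|=o(n).
\]
At most $n^{0.57}$ nodes have been placed, all on strong players. The unplaced nodes form disjoint branches whose parents are placed. We call $T(c_0),\dots,T(c_m)$ \emph{special} and the others \emph{ordinary}.

\step{Step 2: cutting the ordinary branches into pieces.}
Let $K$ consist of the first three levels of every ordinary branch, together with all nodes $a$ of ordinary branches that have $|T(a)|\ge n^{0.8}$. Each level of $T$ contains at most $n^{0.2}$ nodes of the second kind, so
\[
|K|\le3\Delta^3n^{0.57}+hn^{0.2}\le2n^{0.75}.
\]
We now place $K$. At most $3n^{0.75}$ players are used at any time in this step. Let $I$ consist of the last $\lfloor n^{0.89}\rfloor$ players of $X$.

First place the root of each ordinary branch on an unused member of $E$. This is possible because the host of its parent is strong. Next, consider in turn each node $c$ on the second level of an ordinary branch. Apply Lemma~\ref{lem:king} to the host of its parent, with $Y$ the unused part of $I$ and $F$ the set of used players. Since $|Y|\ge n^{0.89}/2$, we obtain an unused player $w$ who can host $c$ and who beats at least $n^{0.78}/80$ unused members of $I$. Place $c$ on $w$, and use (F3) to place the rest of $K\cap T(c)$ on these members of $I$.

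The unplaced parts of the ordinary branches form at most $\Delta|K|\le2n^{0.751}$ branches, which we call \emph{pieces}. Each piece has fewer than $n^{0.8}$ nodes, and the parent of its root is hosted in $I$.

\step{Step 3: reserving hosts for the roots of the pieces.}
Consider the pieces in turn. Let $P$ be a piece whose parent is hosted by $x\in I$. We \emph{reserve} a set $M_P\subseteq Z$ of at most $n^{0.101}$ unused players, all beaten by $x$, such that all but fewer than $n^{0.9}$ members of $Z$ lose to someone in $M_P$. These sets will be disjoint, and they contain at most $2n^{0.852}$ players altogether.

Start with $M_P=\emptyset$, and let $Y$ be the set of members of $Z$ who lose to nobody in $M_P$. While $|Y|\ge n^{0.9}$, apply Lemma~\ref{lem:king} to $x$ and $Y$, with $F$ consisting of $I$ and all used or reserved players. Here $|F|\le2n^{0.89}\le|Y|/20$. The resulting player comes after $x$ and is not in $I$, so it lies in $Z$. Add it to $M_P$. This removes at least a fraction $n^{-0.1}/20$ of $Y$, so we stop after at most $20n^{0.1}\ln n\le n^{0.101}$ additions.

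From now on, a player is \emph{free} if it is neither used nor reserved.

\step{Step 4: building the absorbers.}
Let $r=\lfloor n^{0.91}\rfloor$ and $k=r\lfloor n^{0.021}\rfloor\le n^{0.931}$. List the nodes of $T(c_0)$ in depth-first preorder. From its twigs we can form at least $n^{0.053}/2$ disjoint groups of $k$ consecutive twigs, so some group lies in an interval of at most $2n^{0.947}$ nodes of the list. Fix this group. An ancestor of one of its twigs either lies in the interval or is an ancestor of the first node of the interval. Hence the proper ancestors in $T(c_0)$ of these $k$ twigs form a top subtree of $T(c_0)$ with at most $3n^{0.947}$ nodes. The host of $a_0$ is strong, so by (F3) we can place this subtree on free members of $E$ whom it beats.

In the rest of this step we place nodes only in the branches of the $k$ twigs, which have at most $3\Delta^2$ nodes each. Thus at most $n^{0.95}$ players are not free at any time in this step.

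We will repeat the following operation. Suppose that $Y\subseteq V\setminus E$ and $|Y|\ge n^{0.97}$. Take an unplaced twig $t$ from the group and a grandchild $\lambda$ of $t$, which is a leaf of $T$. Apply Lemma~\ref{lem:king} to the host of the parent of $t$ and the free part of $Y$, with $F$ the set of players who are not free. We obtain a free player $w$ who can host $t$ and who beats at least $n^{0.94}/80$ free members of $Y$. Place $t$ on $w$, and use (F3) to place all other nodes of $T(t)$ except $\lambda$ on these members of $Y$. The parent of $\lambda$ is now hosted by some $p\in Y$. We say that we have \emph{opened a slot} at $p$. Any unused player who loses to $p$ can \emph{fill} this slot by hosting $\lambda$.

Call a member of $V\setminus E$ \emph{rich} if it beats at least $\ell/10$ members of $V\setminus E$. By (F2), all but at most $\ell/5+1$ members of $V\setminus E$ are rich. To build one absorber, open a slot at a rich player $z$ and set $B=Z$. Then carry out the following round for $j=1,2,\dots$ until $B$ is empty.
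\begin{enumerate}
\item[(a)] By (F1), each member of $B$ loses to at least $\ell$ members of $V\setminus E$. By counting edges, at least $\ell/2$ members of $V\setminus E$ each beat at least $\ell|B|/(2n)$ members of $B$. At least $\ell/4$ of these are rich. Open a slot at one of them, $p_j$, and delete from $B$ the players who lose to $p_j$.
\item[(b)] Choose disjoint sets $A,A'\subseteq V\setminus E$ of size $\lfloor\ell/20\rfloor$ such that $z$ beats all of $A$ and $p_j$ beats all of $A'$. By Lemma~\ref{lem:link}, at least $n^{0.97}$ members of $A\cup A'$ beat more than $n^{0.95}$ members of each set. Open a slot at one of them, $q_j$.
\item[(c)] Choose free players $g_j\in A$ and $f_j\in A'$ who both lose to $q_j$. Fill the slot at $p_j$ with $f_j$ and the slot at $q_j$ with $g_j$.
\end{enumerate}
Each round removes at least a fraction $\ell/(2n)$ of $B$, so there are at most $9n^{0.02}\ln n$ rounds. An absorber therefore uses at most $\lfloor n^{0.021}\rfloor$ twigs, and we can build $r$ disjoint absorbers.

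In each absorber, only the slot at $z$ is unfilled. \emph{The absorber can be completed using any one unused player $y\in Z$.} Indeed, $y$ loses to some $p_j$. We move $g_j$ to the slot at $z$, move $f_j$ to the slot at $q_j$, and fill the slot at $p_j$ with $y$. Only leaves change hosts, so the embedding remains valid.

\step{Step 5: covering $X$.}
No member of $X$ is reserved. Since $U$ and $x_1,\dots,x_m$ are used, every unused member of $X$ loses to some $x_i$. Moreover, each $x_i$ is strong, so it beats at least $n^{0.96}-n^{0.95}\ge m$ unused members of $X$. We can therefore partition the unused part of $X$ into nonempty sets $X_1,\dots,X_m$ such that $x_i$ beats all of $X_i$.

For $1\le i\le m$, let $S_i$ be the top subtree of $T(c_i)$ formed by the nodes whose branches have at least five levels. It contains the grandparent of every twig of $T(c_i)$ that is not a child of $c_i$. Hence
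\[
|S_i|\ge(n^{0.984}-\Delta)/\Delta^2\ge n^{0.98}\ge|X_i|.
\]
Below each leaf of $S_i$ there is a path of four further nodes. By Lemma~\ref{lem:cover}, we can embed a top subtree of $T(c_i)$ onto $X_i$. The host of $c_i$ loses to $x_i$, as required. All of $X$ is now used.

\step{Step 6: finishing the special branches.}
Apart from the $r$ unfilled slots, the unplaced nodes of the special branches form whole branches whose parents are hosted in $X$. By (F1), every member of $X$ beats at least $(n-|X|)/2-|X|\ge n/3$ members of $Z$. The special branches have $o(n)$ nodes in total, so throughout this step only $o(n)$ players are not free. We can thus place the remaining branches one at a time on free players, by (F3).

\step{Step 7: placing the pieces and absorbing.}
Consider the pieces in turn. The number of unused players always equals the number of unplaced nodes, which is at least $r$. So when we reach a piece $P$, there are at least $r-2n^{0.852}$ free players, all in $Z$. By Step 3, some $w\in M_P$ beats at least
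\[
\frac{r-2n^{0.852}-n^{0.9}}{n^{0.101}}\ge2n^{0.8}
\]
of them. Place the root of $P$ on $w$, and use (F3) to place the rest of $P$ on these free players.

After the last piece, the only unplaced nodes are the leaves of the $r$ unfilled slots. Exactly $r$ players are therefore unused, counting those that were reserved but not needed, and all of them lie in $Z$. Giving one of them to each absorber completes a spanning copy of $T$.
\end{proof}

\section{Unavoidability and Shallow Arborescences}
\label{sec:shallow}

The third condition of Theorem~\ref{thm:main} is the only one that involves the finer shape of the tree. We now show that it holds automatically when the tree has few levels.

\begin{theorem}
\label{thm:shallow}
For all sufficiently large $n$, every arborescence with $n$ nodes, at most $n^{0.001}$ levels and out-degrees at most $n^{0.001}$ is unavoidable.
\end{theorem}

\begin{proof}
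Let $\Delta=n^{0.001}$, and suppose that the tree has $h$ levels and $t$ twigs. A node whose branch has at least three levels is a twig or an ancestor of one, so there are at most $ht$ such nodes. The root is one of them, and every other node is one of them or a child or grandchild of one. Hence $n\le3\Delta^2ht$, and $t\ge n^{0.997}/3$.

The set $S$ of nodes with $\tw\ge n^{0.99}$ thus contains the root, and it contains no twig. Deleting $S$ leaves at most $\Delta|S|$ branches, each with fewer than $n^{0.99}$ twigs. It follows that
\[
|S|\ge\frac{t}{\Delta n^{0.99}}\ge\frac{n^{0.006}}3\ge h\ln^2n,
\]
and Theorem~\ref{thm:main} applies.
\end{proof}

The \emph{balanced $k$-ary arborescence of depth $d$} has $k$ children at each non-leaf and all leaves at depth $d$. The case $k=2$ of the next statement is the conjecture of Mycroft and Naia.

\begin{corollary}
\label{cor:balanced}
There is an absolute constant $d_0$ such that, for all $k\ge2$ and $d\ge d_0$, the balanced $k$-ary arborescence of depth $d$ is unavoidable.
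\end{corollary}

\begin{proof}
The tree has $n\ge k^d\ge2^d$ nodes. So $k\le n^{1/d}$, and there are $d+1\le1+\log_2n$ levels. Theorem~\ref{thm:shallow} applies once $d$ is large, whatever the value of $k$.
\end{proof}

Mycroft and Naia remark that $d>1$ might already suffice for $B_d$. Our $d_0$ is large, and we leave the remaining finitely many depths open.

\subsection{The need for both restrictions}
Neither hypothesis of Theorem~\ref{thm:shallow} can be dropped. To see that small degrees are not enough, we use a one-sided version of an example of Allen and Cooley (see \cite{KMO11}). Take a directed path and give its last node two leaves as children. Consider a tournament in which a cyclic triangle loses to all other players. In a spanning copy of the tree, the three nodes hosted by the triangle would form a set closed under taking children. They would have to be the last path node and its two leaves, but no member of the triangle beats the other two.

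Few levels are not enough either. By the probabilistic argument of Erd\H os \cite{Erd63}, for large $n$ there is a tournament in which any $\lfloor\frac12\log_2n\rfloor$ players all lose to one further player. This tournament has no spanning arborescence with at most that many non-leaves, and such arborescences exist with three levels and out-degrees $O(n/\log n)$. We do not know whether Theorem~\ref{thm:shallow} extends to out-degrees $cn/\log n$ for a small constant $c>0$.

\section{A Random Model for Arborescences}
\label{sec:random}

Let $T$ be drawn uniformly from the $n^{n-1}$ arborescences on the nodes $1,\dots,n$. This tree typically has about $\sqrt n$ levels, so Theorem~\ref{thm:shallow} does not apply, but Theorem~\ref{thm:main} does.

\begin{theorem}
\label{thm:random}
With probability $1-o(1)$, a uniformly random labelled arborescence with $n$ nodes is unavoidable.
\end{theorem}

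We use the following standard facts.
\begin{enumerate}
\item[(R1)] Order the children of each node at random. The numbers of children, listed in depth-first preorder, are distributed as $n$ independent Poisson$(1)$ variables conditioned on an event of probability $\Theta(n^{-3/2})$ \cite{Jan12}.
\item[(R2)] The expected number of levels of $T$ is $O(\sqrt n)$ \cite{RS67}.
\item[(R3)] There are $Mn^{n-M-1}$ rooted forests on $n$ labelled nodes with $M$ prescribed roots. The Pr\"ufer code is a bijection from rooted trees on $M$ labels to sequences of $M-1$ of these labels, in which each label occurs once for each of its children \cite{Moo70}.
\end{enumerate}

The proof has two parts. We first show that every large branch is rich in twigs. We then find many nodes with large branches among the ancestors of a few fixed nodes.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Consider $n$ independent Poisson$(1)$ variables. By a union bound, with probability $1-O(n^{-2})$ none of them exceeds $\ln n$, and every block of $\lceil\ln^2n\rceil$ consecutive terms contains the consecutive pattern $1,1,0$. By (R1), the same holds for $T$ with probability $1-o(1)$. This gives condition 1 of Theorem~\ref{thm:main}. The first node of a pattern $1,1,0$ is a twig, and a branch is an interval in preorder. So, with $s=n^{0.995}$, every node $a$ with $|T(a)|\ge s$ has $\tw(a)\ge n^{0.99}$.

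By (R2) and Markov's inequality, $h\le\sqrt n\ln n$ with probability $1-o(1)$, which gives condition 2. For condition 3, it now suffices to find $\sqrt n\ln^3n$ nodes whose branches have at least $s$ nodes.

Let $k=\lceil\ln^8n\rceil$, and let $R$ be the top subtree formed by the nodes $1,\dots,k$ and their ancestors. We count the possibilities for $R$ with $|R|=M$. Each of its $M-k$ labels above $k$ occurs in its Pr\"ufer code. There are $\binom{M-1}{k-1}$ choices for the positions of their first occurrences, at most $n^{M-k}$ choices for the labels in these positions, and at most $M^{k-1}$ choices for the other entries. By (R3),
\[
\Pr[\,|R|=M\,]\le\frac{M^{2k-2}n^{M-k}}{(k-1)!}\cdot\frac{Mn^{n-M-1}}{n^{n-1}}=\frac{M^{2k-1}}{(k-1)!\,n^k}.
\]
Summing over $M$ gives
\[
\Pr\Bigl[\,|R|\le\tfrac12\sqrt{kn}\,\Bigr]\le\frac{(k/4)^k}{(k-1)!}\le k(e/4)^k=o(1).
\]

Finally, for $j\le n/2$, the probability that a given node lies in a branch with exactly $j$ nodes is
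\[
\binom{n-1}{j-1}\frac{j^{j-1}(n-j)^{n-j}}{n^{n-1}}=\binom nj\Bigl(\frac jn\Bigr)^j\Bigl(1-\frac jn\Bigr)^{n-j}=O(j^{-1/2}),
\]
by Stirling's formula. The expected number of nodes $a\in R$ with $|T(a)|<s$ is therefore $O(k\sqrt s)=o(\sqrt n)$. By Markov's inequality, with probability $1-o(1)$ at least $\frac12\sqrt{kn}-\sqrt n\ge\sqrt n\ln^3n$ nodes of $R$ have branches with at least $s$ nodes. All three conditions of Theorem~\ref{thm:main} then hold.
\end{proof}

\begin{thebibliography}{LWW98}

\bibitem[AL26]{AL26}
J. Ai and Y. Lan. Improved bounds for unavoidable claws in tournaments. arXiv:2608.06073, 2026.

\bibitem[ASS26]{ASS26}
P. Ara\'ujo, G. Santos, and M. Stein. Semidegree threshold for spanning trees in oriented graphs. arXiv:2603.10951, 2026.

\bibitem[BM22]{BM22}
A. Benford and R. Montgomery. Trees with many leaves in tournaments. arXiv:2207.06384, 2022.

\bibitem[BW88]{BW88}
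E. A. Bender and N. C. Wormald. Random trees in random graphs. \emph{Proc. Amer. Math. Soc.}, 103:314--320, 1988.

\bibitem[DH21]{DH21}
F. Dross and F. Havet. On the unavoidability of oriented trees. \emph{J. Combin. Theory Ser. B}, 151:83--110, 2021.

\bibitem[Erd63]{Erd63}
P. Erd\H os. On a problem in graph theory. \emph{Math. Gazette}, 47:220--223, 1963.

\bibitem[FS11]{FS11}
J. Fox and B. Sudakov. Dependent random choice. \emph{Random Structures Algorithms}, 38:68--99, 2011.

\bibitem[HT00]{HT00}
F. Havet and S. Thomass\'e. Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture. \emph{J. Graph Theory}, 35:244--256, 2000.

\bibitem[Jan12]{Jan12}
S. Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \emph{Probab. Surveys}, 9:103--252, 2012.

\bibitem[KMO11]{KMO11}
D. K\"uhn, R. Mycroft, and D. Osthus. An approximate version of Sumner's universal tournament conjecture. \emph{J. Combin. Theory Ser. B}, 101:415--447, 2011.

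\bibitem[KSV15]{KSV15}
M. P. Kim, W. Suksompong, and V. Vassilevska Williams. Who can win a single-elimination tournament? arXiv preprint, November 2015.

\bibitem[LWC$^+$99]{LWC99}
X. Lu, D.-W. Wang, G. J. Chang, I.-J. Lin, and C. K. Wong. On $k$-ary spanning trees of tournaments. \emph{J. Graph Theory}, 30:167--176, 1999.

\bibitem[LWW98]{LWW98}
X. Lu, D.-W. Wang, and C. K. Wong. On avoidable and unavoidable claws. \emph{Discrete Math.}, 184:259--265, 1998.

\bibitem[MN18]{MN18}
R. Mycroft and T. Naia. Unavoidable trees in tournaments. \emph{Random Structures Algorithms}, 53:352--385, 2018. Numbering as in arXiv:1609.03393.

\bibitem[Moo70]{Moo70}
J. W. Moon. \emph{Counting Labelled Trees}. Canadian Mathematical Congress, 1970.

\bibitem[R\'ed34]{Red34}
L. R\'edei. Ein kombinatorischer Satz. \emph{Acta Litt. Sci. Szeged}, 7:39--43, 1934.

\bibitem[RRS06]{RRS06}
V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.}, 15:229--251, 2006.

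\bibitem[RS67]{RS67}
A. R\'enyi and G. Szekeres. On the height of trees. \emph{J. Austral. Math. Soc.}, 7:497--507, 1967.

\bibitem[SS84]{SS84}
M. Saks and V. T. S\'os. On unavoidable subgraphs of tournaments. In \emph{Finite and Infinite Sets (Eger, 1981)}, pages 663--674. North-Holland, 1984.

\end{thebibliography}

\end{document}
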